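\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\SO}{\mathrm{SO}}

\title{Sharp inequalities for Minkowski products in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp inequalities for products of arbitrary sets in the group $S^3$, with no convexity, symmetry or smallness assumption. Assign to a set the radius of the ball with the same ratio of surface area to volume. If the product of several sets is not the whole group, then their radii add up to at most $\pi$, with equality only for balls. The same bound holds when the radius is defined by the first Dirichlet eigenvalue. For two sets these statements give the isoperimetric inequality on $S^3$ and the Friedland--Hayman inequality in $\R^4$. Both rest on an inequality for mean curvatures which holds in every compact semisimple Lie group. It yields covering theorems in that generality, and these are asymptotically sharp for $\SO(n)$.
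\end{abstract}

\maketitle

\section{Introduction}

The Brunn--Minkowski theory compares the size of a Minkowski sum with the sizes of its summands. On a linear space the sum is encoded by the convolution of valuations \cite{BF}, and the classical inequalities follow from the Hodge--Riemann relations for this product \cite{BKW}. Convolution extends to compact Lie groups \cite{AB}, where the sum is replaced by the \emph{Minkowski product}
\[
A_1\cdots A_k=\{a_1\cdots a_k\mid a_i\in A_i\}.
\]
Bernig, Faifman and Kotrbat\'y \cite{BFK,BFK2} described the convolution of invariant valuations on Lie groups. A distinguished place in their work is taken by the group $S^3$ of unit quaternions, whose smooth bi-invariant valuations are spanned by the four intrinsic volumes. This raises the question of which sharp inequalities govern Minkowski products once the group is no longer commutative.

So far the question has been studied mainly for the Haar measure. By the theorem of Kneser and Kemperman \cite{Kne,Kem}, sets of positive measure in a compact connected group whose product is not the whole group have normalized measures adding up to at most $1$. This is sharp on the circle but not on semisimple groups. Jing, Tran and Zhang \cite{JTZ} for $\SO(3)$, and Machado \cite{Mac} in general, found the optimal Brunn--Minkowski exponent for sets whose measure tends to zero. Large sets in groups of high rank are treated in \cite{EKLM}. We know of no inequality in the literature for a compact simple group that applies to arbitrary sets and is sharp at every scale.

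The obvious candidate on $S^3$ is false. Open balls whose radii add up to $\pi$ have a product that misses one point, but balls are not extremal for the volume. Indeed, the open tube of radius $\pi/6$ around a circle subgroup occupies a quarter of $S^3$, which is more than a ball of radius $\pi/3$, and its third power is still a proper subset.

Our first main result shows that balls become extremal when the volume $\mu_3$ is combined with the next intrinsic volume. Let $P$ denote the perimeter, so that $P=2\mu_2$ on smooth domains. For a ball $B_r\subset S^3$ of radius $r$, the ratio
\[
\eta(r)=\frac{P(B_r)}{\vol(B_r)}=\frac{2\sin^2r}{r-\sin r\cos r}
\]
decreases from $\infty$ to $0$ on $(0,\pi]$. If $A\subset S^3$ has positive volume and finite perimeter, we define $\varrho(A)\in(0,\pi]$ by
\[
\eta(\varrho(A))=\frac{P(A)}{\vol(A)}.
\]
Throughout the paper, $k\geq2$.

\begin{MainTheorem}\label{thm:A}
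Let $A_1,\dots,A_k\subset S^3$ be measurable sets of positive volume and finite perimeter. If $A_1\cdots A_k\neq S^3$, then
\[
\varrho(A_1)+\dots+\varrho(A_k)\leq\pi.
\]
Equality holds if and only if, up to null sets, the $A_i$ are balls whose radii add up to $\pi$.
\end{MainTheorem}

For $k=2$, applied to a set and the inverse of its complement, this is the isoperimetric inequality on $S^3$.

In euclidean space the first Dirichlet eigenvalue $\lambda_1$ satisfies a Brunn--Minkowski inequality, due to Brascamp and Lieb \cite{BL}. Our second main result says that on $S^3$ the quantity $(1+\lambda_1)^{-1/2}$ obeys exactly the law which the normalized length obeys on the circle.

\begin{MainTheorem}\label{thm:B}
Let $A_1,\dots,A_k\subset S^3$ be non-empty open sets. If $A_1\cdots A_k\neq S^3$, then
\[
\sum_{i=1}^k\frac1{\sqrt{1+\lambda_1(A_i)}}\leq1.
\]
Equality holds for open balls whose radii add up to $\pi$.
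\end{MainTheorem}

Write $\lambda_1(A_i)=\alpha_i(\alpha_i+2)$, so that $\alpha_i\geq 0$ is the characteristic exponent of the cone over $A_i$. Theorem \ref{thm:B} gives $\sum\alpha_i\geq k(k-1)$, which for $k=2$ is the Friedland--Hayman inequality \cite{FH} in $\R^4$. For two sets both theorems follow by comparing volumes. The example of the tube shows that this route is closed for three sets.

Applying the theorems to $(A,A,A^{-1})$ solves two extremal problems for product-free sets.

\begin{Corollary}
Let $A\subset S^3$ be a non-empty open set with $AA\cap A=\emptyset$. Then
\[
P(A)\geq\frac{18}{4\pi-3\sqrt3}\vol(A)\quad\text{and}\quad\lambda_1(A)\geq8.
\]
Both bounds are attained by the open ball of radius $\pi/3$ around $-1$.
\end{Corollary}

We now turn to an arbitrary compact connected semisimple Lie group $G$ with a bi-invariant riemannian metric. For $\xi$ in its Lie algebra $\g$, let $N(\xi)$ be half the sum of the singular values of $\ad_\xi$, and set
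\[
N_G=\min_{|\xi|=1}N(\xi)>0.
\]
Let $h(A)$ denote the Cheeger constant of an open set $A$, see Section \ref{ss:notation}.

\begin{MainTheorem}\label{thm:C}
Let $A_1,\dots,A_k\subset G$ be non-empty. Each of the following conditions implies $A_1\cdots A_k=G$.
\begin{enumerate}
\item[(i)] Each $A_i$ is a compact smooth domain whose boundary has mean curvature at most $N_G\cot\theta_i$, where $\theta_i\in(0,\pi)$ and $\sum\theta_i>\pi$.
\item[(ii)] The $A_i$ are open and $\sum\arctan\big(N_G/h(A_i)\big)>\pi$.
\item[(iii)] The $A_i$ are open and $\sum\arctan\big(N_G/(2\sqrt{\lambda_1(A_i)})\big)>\pi$.
\end{enumerate}
For $G=\SO(n)$ with $n\geq7$ and $|X|^2=-\frac12\tr X^2$, one has $N_G=n-2$. In this case the number $\pi$ cannot be lowered in {\rm(i)} for any $n$, and in {\rm(ii)} and {\rm(iii)} it cannot be replaced by a smaller number independent of $n$.
\end{MainTheorem}

These results do not determine the least possible volume of a product of sets of given volumes. In particular, we do not prove the strong Breuillard--Green conjecture of \cite{JTZ}, according to which tubes are extremal for that problem in $\SO(3)$.

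The common ingredient of the proofs is an inequality between the mean curvatures of $k$ sets at points whose product lies on the boundary of the product set. It is obtained in Section \ref{s:curvature} from a second variation at several points, in the tradition of Frankel \cite{Fra} and Korevaar \cite{Kor}. The points are moved along the sides of a planar polygon, and the Lie bracket contributes the area of the polygon. For $k=3$, the choice of polygon reflects the Neuberg--Pedoe inequality \cite{Ped}.

The main difficulty is that the hypotheses of Theorems \ref{thm:A} and \ref{thm:B} give no sharp pointwise control of the curvature, so the inequality has to be used on average. For Theorem \ref{thm:A} we show that an extremal configuration carries a measure on its contact points. Its marginals are exactly the weights for which an argument of Heintze--Karcher type \cite{HK} is sharp. For Theorem \ref{thm:B} we propagate an inequality between $k$ functions by parabolic equations, an idea taken from Borell's proof of the Ehrhard inequality \cite{Bor}. Our equations are regularized mean curvature flows, and their effect on the Dirichlet energy is controlled by a weighted form of Reilly's formula \cite{Rei}. The weight comes from comparison with a radial model, a device also used in \cite{ABM}.

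\section{Preliminaries}

\subsection{Notation}\label{ss:notation}

The sphere $S^3\subset\R^4$ carries the round metric of curvature $1$. The boundary of a domain is oriented by the outer unit normal $\nu$, and its mean curvature $H$ is the \emph{sum} of the principal curvatures. Thus $\partial B_r$ has $H=2\cot r$. We have $\eta(r)=\sin^2r/\int_0^r\sin^2t\,dt$, and the strict log-concavity of the sine gives
\begin{equation}\label{eq:eta}
\eta(r)>2\cot r,\qquad \eta'(r)=\eta(r)\big(2\cot r-\eta(r)\big)<0,\qquad 0<r<\pi.
\end{equation}

For a non-empty open subset $A$ of a compact riemannian manifold, put
\[
h(A)=\inf_{\overline E\subset A,\ \vol(E)>0}\frac{P(E)}{\vol(E)},\qquad
\lambda_1(A)=\inf_{0\neq v\in C_c^\infty(A)}\frac{\int|\nabla v|^2}{\int v^2}.
\]
The second infimum may be restricted to $v\geq0$. Cheeger's inequality \cite{Che} states that $h(A)\leq2\sqrt{\lambda_1(A)}$. We use the convention $\arctan(N_G/0)=\pi/2$. In $S^3$ one has $\lambda_1(B_r)=\pi^2/r^2-1$.

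\subsection{Lie groups}\label{ss:groups}

Translations and the inversion are isometries of $G$, exponential coordinates are normal coordinates, and each $\ad_\xi$ is skew-symmetric. Hence for $\xi\neq0$ the space $\xi^\perp$ is an orthogonal sum of lines annihilated by $\ad_\xi$ and of planes with orthonormal bases $Y,Y'$ satisfying
\begin{equation}\label{eq:rootplane}
[\xi,Y]=\alpha Y',\qquad[\xi,Y']=-\alpha Y,\qquad\langle\xi,[Y,Y']\rangle=\alpha>0.
\end{equation}
The numbers $\alpha$ add up to $N(\xi)$. For $S^3$ the bracket is twice the cross product, so $N_{S^3}=2$.

Given $a_1,\dots,a_k\in G$, put $g_0=e$ and $g_i=a_1\cdots a_i$. The isometries $x_i\mapsto g_{i-1}x_ig_i^{-1}$ send each $a_i$ to $e$ and multiply the product $x_1\cdots x_k$ on the right by $g_k^{-1}$. In local arguments we may therefore assume $a_1=\dots=a_k=e$. We call this \emph{normalization}.

\subsection{Sets of finite perimeter}\label{ss:perimeter}

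We use the compactness theorem for sets of bounded perimeter, the lower semicontinuity of $P$, and the inequalities
\begin{equation}\label{eq:submodular}
\begin{split}
P(E\cap F)+P(E\cup F)&\leq P(E)+P(F),\\
P(E\setminus F)+P(F\setminus E)&\leq P(E)+P(F).
\end{split}
\end{equation}
Let $E^{(1)}$ be the set of points at which $E$ has density $1$.

A set $E=E^{(1)}$ in a compact riemannian manifold is a \emph{$\Lambda$-minimizer} if $P(E)\leq P(F)+\Lambda\vol(E\triangle F)$ for all $F$. We need the following facts from regularity theory \cite{Tam,Mag,Mor}. A $\Lambda$-minimizer is open. Outside a closed singular set, its boundary is a $C^{1,\alpha}$ hypersurface with $E$ lying on one side. The singular set is empty in dimension at most $7$, and in any dimension it contains no point at which $E$ is touched from outside by a ball.

The weak mean curvature of the regular part satisfies $|H|\leq\Lambda$. By elliptic regularity \cite{GT}, the regular part is therefore of class $W^{2,q}$ for all $q<\infty$, and it is smooth if $H$ is the restriction of a smooth function.

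Finally, a continuous $W^{1,q}$ map from a planar domain to $\R^m$ with $q>2$ is differentiable almost everywhere and satisfies the area formula \cite{EG,MM}. In particular, a surface of class $W^{2,q}$ with $q>2$ is twice differentiable almost everywhere, and its pointwise and weak mean curvatures agree almost everywhere.

\section{Mean curvature and products}\label{s:curvature}

In this section $\theta_1,\dots,\theta_k\in(0,\pi)$ satisfy $\sum\theta_i=\pi$.

\begin{Lemma}\label{lem:polygon}
Let $0\neq\xi\in\g$, and let $q_1,\dots,q_k$ be quadratic forms on $\xi^\perp$ such that
\begin{equation}\label{eq:second}
\sum_iq_i(X_i)\geq\sum_{i<j}\langle\xi,[X_i,X_j]\rangle
\end{equation}
whenever $X_i\in\xi^\perp$ and $\sum X_i=0$. Then
\[
\sum_i\sin^2\theta_i\,\big(\tr q_i-N_G|\xi|\cot\theta_i\big)\geq0.
\]
\end{Lemma}

\begin{proof}
Inscribe in a circle of diameter $1$ a positively oriented polygon with central angles $2\theta_1,\dots,2\theta_k$. Its edge vectors $(x_i,y_i)$ add up to zero and have lengths $\sin\theta_i$. Its area $S\geq0$ satisfies
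\[
\sum_{i<j}(x_iy_j-x_jy_i)=2S,\qquad 4S=\sum_i\sin\theta_i\cos\theta_i.
\]
In a plane as in \eqref{eq:rootplane}, apply \eqref{eq:second} to $X_i=x_iY+y_iY'$ and to $X_i=-y_iY+x_iY'$. The sum of the two inequalities is
\[
\sum_i\sin^2\theta_i\,\big(q_i(Y)+q_i(Y')\big)\geq4\alpha S.
\]
For a unit vector $Y$ spanning one of the remaining lines, the choices $X_i=x_iY$ and $X_i=y_iY$ give $\sum\sin^2\theta_i\,q_i(Y)\geq0$. Summing over the decomposition of $\xi^\perp$, we obtain $\sum\sin^2\theta_i\tr q_i\geq4SN(\xi)\geq4SN_G|\xi|$.
\end{proof}

Let $\sum X_i=0$ and $\sum X_i'=0$ in $\g$. By the Baker--Campbell--Hausdorff formula, there are curves with $x_1(t)\cdots x_k(t)=e$ of the form
\begin{equation}\label{eq:curves}
\begin{split}
x_i(t)&=\exp(tX_i+t^2X_i'),\qquad i<k,\\
x_k(t)&=\exp\Big(tX_k+t^2X_k'-\frac{t^2}2\sum_{i<j}[X_i,X_j]+O(t^3)\Big).
\end{split}
\end{equation}

\begin{Proposition}\label{prop:functions}
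Let $w_1,\dots,w_k\in C^\infty(G)$. Suppose that $\sum w_i(x_i)$, restricted to $\{x_1\cdots x_k=a_1\cdots a_k\}$, has a minimum at $(a_1,\dots,a_k)$. Then $p=|\nabla w_i(a_i)|$ does not depend on $i$, and $\sum\Delta w_i(a_i)\geq0$. If $p>0$ and $\tau_i$ is the trace of $\Hess w_i(a_i)$ on $\nabla w_i(a_i)^\perp$, then
\[
\sum_i\sin^2\theta_i\,(\tau_i-N_G\,p\cot\theta_i)\geq0.
\]
\end{Proposition}

\begin{proof}
Normalize and expand $\sum w_i(x_i(t))$ along \eqref{eq:curves} with $X_i'=0$. The first order shows that all gradients equal one vector $\xi$. The second order gives \eqref{eq:second} for $q_i=\Hess w_i$ and all $X_i\in\g$ with $\sum X_i=0$. The last claim is thus Lemma \ref{lem:polygon}. Taking $X_i=\cos(2\pi i/k)Y$ and $X_i=\sin(2\pi i/k)Y$ yields $\sum q_i(Y)\geq0$ for every $Y\in\g$, whence $\sum\Delta w_i\geq0$.
\end{proof}

\begin{Proposition}\label{prop:sets}
Let $E_i\subset G$ be open sets which are $C^1$ domains near points $a_i\in\partial E_i$, and suppose that $a_1\cdots a_k\notin E_1\cdots E_k$. After normalization, the outer normals $\nu_i(a_i)$ coincide. If moreover each $\partial E_i$ is twice differentiable at $a_i$, with mean curvature $H_i$ there, then
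\begin{equation}\label{eq:contact}
\sum_i\sin^2\theta_i\,(H_i-N_G\cot\theta_i)\geq0.
\end{equation}
\end{Proposition}

\begin{proof}
Normalize, and suppose that $\nu_i\neq\nu_j$. Put $X_l=-\nu_l$ for $l\neq i,j$ and $X_j=L(\nu_i-\nu_j)$, and determine $X_i$ by $\sum X_l=0$. For large $L$ we have $\langle X_l,\nu_l\rangle<0$ for all $l$. The curves \eqref{eq:curves} then lie in the respective sets for small $t>0$, contrary to the hypothesis. So all normals equal one vector $\nu$.

Write $E_i=\{w_i<0\}$ near $e$, where
\[
w_i(\exp X)=\langle\nu,X\rangle+\tfrac12q_i(X)+o(|X|^2).
\]
The trace of $q_i$ on $\nu^\perp$ is $H_i$. Take $X_i\in\nu^\perp$ and $X_i'=c_i\nu$ in \eqref{eq:curves}. Then $w_i(x_i(t))=t^2(\gamma_i+c_i)+o(t^2)$, where the $\gamma_i$ do not depend on the $c_i$ and
\[
2\sum_i\gamma_i=\sum_iq_i(X_i)-\sum_{i<j}\langle\nu,[X_i,X_j]\rangle.
\]
If this sum were negative, we could choose the $c_i$ with $\sum c_i=0$ and all $\gamma_i+c_i<0$, again contradicting the hypothesis. Hence \eqref{eq:second} holds and Lemma \ref{lem:polygon} applies.
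\end{proof}

\section{Compact semisimple groups}

To pass from the Cheeger constant to the mean curvature we use a standard construction.

\begin{Lemma}\label{lem:pmc}
Let $A\subsetneq G$ be open and non-empty, and let $h'>h(A)$. There is a non-empty open set $E$ with $\overline E\subset A$ which is a smooth domain with $H\leq h'$ near every point where it is touched from outside by a ball.
\end{Lemma}

\begin{proof}
Choose $E_0$ with $P(E_0)<h'\vol(E_0)$ and a smooth open domain $\Omega$ with $\overline{E_0}\subset\Omega\subset\overline\Omega\subset A$. Extend the outer normal of $\Omega$ to a smooth vector field $z$ on $G$ with $|z|\leq1$, and let $L>\max|\Div z|$. Take a smooth function $f\leq h'$ with $f=h'$ on $E_0$ and $f=-L$ outside $\Omega$. Let $E=E^{(1)}$ minimize $P(E)-\int_Ef$.

The minimum is negative, so $E$ is non-empty. By \eqref{eq:submodular} and the divergence theorem,
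\[
P(E\cap\Omega)-P(E)\leq P(\Omega)-P(E\cup\Omega)\leq-\int_{E\setminus\Omega}\Div z.
\]
Comparison with $E\cap\Omega$ therefore shows that $\vol(E\setminus\Omega)=0$, whence $\overline E\subset\overline\Omega$. Finally, $E$ is a $\Lambda$-minimizer with $H=f$ on the regular part of its boundary, so the claim follows from Section \ref{ss:perimeter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that no $A_i$ equals $G$. By Cheeger's inequality, (iii) implies (ii). In case (i) let $E_i$ be the interior of $A_i$. In case (ii) take $E_i$ from Lemma \ref{lem:pmc}, with $h'$ close to $h(A_i)$. In either case there are angles $\theta'_i\in(0,\pi)$ with $\sum\theta_i'=\pi$ such that $\partial E_i$ is smooth with $H<N_G\cot\theta'_i$ wherever it is touched from outside by a ball.

Suppose that $x\notin A_1\cdots A_k$. Let $a_1\cdots a_k$, with $a_i\in\overline{E_i}$, be a point of $\overline{E_1}\cdots\overline{E_k}$ nearest to $x$, at distance $d>0$. Define $y_i$ by
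\[
x=a_1\cdots a_{i-1}y_ia_{i+1}\cdots a_k.
\]
By bi-invariance, $\dist(y_i,\overline{E_i})=\dist(y_i,a_i)=d$, so $E_i$ is touched at $a_i$ from outside by a ball. The nearest point $a_1\cdots a_k$ cannot lie in the open set $E_1\cdots E_k$. Hence \eqref{eq:contact} holds with the angles $\theta_i'$, a contradiction.

Now let $G=\SO(n)$. If $\xi$ has rotation speeds $t_1\geq\dots\geq t_{\lfloor n/2\rfloor}\geq0$, then
\[
|\xi|^2=\sum t_j^2,\qquad N(\xi)=\sum(n-2j)t_j.
\]
On this cone $N$ is linear and the norm is convex, so their quotient is smallest on an extreme ray $(1,\dots,1,0,\dots,0)$. With $l$ entries equal to $1$, the quotient is $\sqrt l\,(n-1-l)$. This is concave in $l$, and comparing $l=1$ with $l=\lfloor n/2\rfloor$ gives $N_G=n-2$ for $n\geq7$.

The map $g\mapsto ge_1$ is a riemannian submersion onto the unit sphere $S^{n-1}$ with totally geodesic fibers. Let $\rho(g)$ be the angle between $ge_1$ and $e_1$, so that $\rho(gg')\leq\rho(g)+\rho(g')$. The domains $\{\rho\leq\theta_i\}$ have constant mean curvature $(n-2)\cot\theta_i$, and their product is not $G$ if $\sum\theta_i<\pi$. Thus (i) is sharp.

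Finally, fix $\theta_i\in(0,\pi/2)$ with $\sum\theta_i=\pi$ and let $A_i=\{\rho<\theta_i\}$. The product of these sets is not $G$. The test functions $\chi(\rho)\sin^{-(n-2)/2}\rho$, with $\chi\in C_c^\infty((\theta_i-\epsilon,\theta_i))$ fixed and $\epsilon$ small, show that
\[
\limsup_{n\to\infty}\frac{2\sqrt{\lambda_1(A_i)}}{n-2}\leq\cot\theta_i.
\]
So the sums in (ii) and (iii) tend to $\pi$ as $n\to\infty$.
\end{proof}

\section{Volume and surface area on $S^3$}

\subsection{An integral inequality}

\begin{Proposition}\label{prop:HK}
Let $E\subset S^3$ be an open domain, not necessarily connected, with non-empty boundary of class $W^{2,q}$ for some $q>2$. Put $r=\varrho(E)$ and $h=\eta(r)$. Suppose that $P(F)\geq h\vol(F)$ for all measurable $F\subset E$. Then
\[
\int_{\partial E}(h-H)(H-2\cot r)\leq0.
\]
If equality holds, then $E$ is a disjoint union of balls of radius $r$.
\end{Proposition}

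\begin{proof}
Let $d:E\to(0,\pi)$ be the distance to $\partial E$. Every point of $\{d=t\}$ has the form $\Psi_t(x)=x\cos t-\nu(x)\sin t$, where $E$ is touched at $x\in\partial E$ from inside by a ball of radius $t$. At almost every such $x$ the principal curvatures satisfy $\kappa_1,\kappa_2\leq\cot t$. The area formula for the $W^{1,q}$ map $\Psi_t$ gives
\[
\mathcal H^2(\{d=t\})\leq\int_{\partial E}J_t,\qquad J_t=(\cos t-\kappa_1\sin t)_+(\cos t-\kappa_2\sin t)_+.
\]
Apply the hypothesis to $F=\{d>r\}$, which may be empty, and the coarea formula to $E\setminus F$. We get
\[
P(E)=h\vol(F)+h\vol(E\setminus F)\leq\int_{\partial E}\Big(J_r+h\int_0^rJ_t\,dt\Big).
\]
With $\kappa=H/2$ we have $J_t\leq(\cos t-\kappa\sin t)^2$. Moreover,
\[
h\int_0^r\sin^2t\,dt=\sin^2r,\qquad h\int_0^r\cos^2t\,dt=\sin^2r+h\sin r\cos r.
\]
These relations lead to the factorization
\[
(\cos r-\kappa\sin r)^2+h\int_0^r(\cos t-\kappa\sin t)^2dt-1=\sin^2r\,(\kappa-\cot r)(2\kappa-h).
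\]
The right-hand side thus has non-negative integral over $\partial E$, as claimed.

In the case of equality, at almost every boundary point $J_t=(\cos t-\kappa\sin t)^2$ for all $t\in[0,r]$. This means $\kappa_1=\kappa_2\leq\cot r$. Then $h-H>0$ by \eqref{eq:eta}, and the vanishing of the integral forces $H=2\cot r$. Hence $\partial E$ is smooth and totally umbilic. Each of its components bounds, on the side of $E$, a ball of radius $r$. These balls cover $E$, by the description of $\{d=t\}$ above, and their volumes add up to $P(E)/h=\vol(E)$. So they are disjoint and their union is $E$.
\end{proof}

\subsection{Extremal configurations}

Let $M=\{(x_1,\dots,x_k)\in(S^3)^k\mid x_1\cdots x_k=e\}$. We equip $M$ with the probability measure under which $x_1,\dots,x_{k-1}$ are independent and uniform. Then $x_k$ is uniform as well. A tuple $(E_1,\dots,E_k)$ of sets of positive volume and finite perimeter is called \emph{admissible} if $M\cap\prod E_i$ has measure zero. This last condition is insensitive to null sets and is preserved under $L^1$ convergence.

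\begin{Lemma}\label{lem:density}
A tuple of sets of positive volume and finite perimeter is admissible if and only if $e\notin E_1^{(1)}\cdots E_k^{(1)}$.
\end{Lemma}

\begin{proof}
The condition is sufficient because $E_i^{(1)}=E_i$ almost everywhere. Conversely, let $a_i\in E_i^{(1)}$ have product $e$. For $i<k$ choose $x_i$ independently and uniformly in the ball of radius $t$ around $a_i$. Then $x_k=(x_1\cdots x_{k-1})^{-1}$ lies within distance $kt$ of $a_k$, and its density is at most $1/\vol(B_t)$. As $t\to0$, each event $x_i\notin E_i$ has probability tending to zero. So the tuple is not admissible.
\end{proof}

In particular, admissibility is invariant under cyclic permutations. Let $S_k$ be the supremum of $\sum\varrho(E_i)$ over admissible $k$-tuples. The product of open balls with centers $c_i$ and radii adding up to $\pi$ is the complement of the point $-c_1\cdots c_k$. Hence $S_k\geq\pi$.

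In the rest of this subsection, $(E_1,\dots,E_k)$ is an admissible tuple attaining $S_k$, with $E_i=E_i^{(1)}$. We write $r_i=\varrho(E_i)$ and $h_i=\eta(r_i)$. No $E_i$ has full volume, so $r_i<\pi$.

\begin{Lemma}\label{lem:regular}
We have $P(F)\geq h_i\vol(F)$ for all measurable $F\subset E_i$, and each $E_i$ is a $\Lambda$-minimizer with $\Lambda=\max_jh_j$.
\end{Lemma}

\begin{proof}
The first claim holds because $E_i$ may be replaced by a subset. By cyclic symmetry it suffices to prove the second for $i=1$.

For $g\in E_3\cdots E_k$, or $g=e$ if $k=2$, let $O_g=(E_2g)^{-1}$. This is an isometric copy of $E_2$ disjoint from $E_1$. Let $O$ be a countable union of such sets with the largest possible volume, so that $\vol(O_g\setminus O)=0$ for every $g$. By Lemma \ref{lem:density}, every set of positive volume and finite perimeter disjoint from $O$ can replace $E_1$.

Let $F$ have finite perimeter. By \eqref{eq:submodular} and the first claim for $E_2$,
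\[
P(F\setminus O_g)\leq P(F)+P(O_g)-P(O_g\setminus F)\leq P(F)+h_2\vol(F\cap O_g).
\]
Removing the sets that make up $O$ one at a time and using lower semicontinuity, we find $P(F\setminus O)\leq P(F)+h_2\vol(F\cap O)$. On the other hand, $P(F\setminus O)\geq h_1\vol(F\setminus O)$ by extremality. Since $O\cap E_1=\emptyset$, it follows that
\[
P(F)\geq h_1\vol(F\cap E_1)-h_2\vol(F\setminus E_1)\geq P(E_1)-\Lambda\vol(F\triangle E_1).\qedhere
\]
\end{proof}

By Section \ref{ss:perimeter}, each $E_i$ is an open domain whose boundary is of class $W^{2,q}$ for all $q<\infty$ and has bounded mean curvature $H_i$. Consider the compact \emph{contact set}
\[
Z=M\cap\prod\overline{E_i}.
\]
It is contained in $\prod\partial E_i$: if one coordinate were an interior point, the others could be moved into the interior while keeping the product equal to $e$.

\begin{Lemma}\label{lem:measure}
There are constants $c_i>0$ and a finite non-negative measure $m$ on $Z$ whose $i$-th marginal is $c_i(h_i-H_i)\,\mathcal H^2|_{\partial E_i}$ for each $i$.
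\end{Lemma}

\begin{proof}
Let $X_i$ be smooth vector fields on $S^3$, with flows $\Phi_i^t$, such that $\sum\langle X_i,\nu_i\rangle(a_i)<0$ for all $(a_i)\in Z$. We claim that the tuple $(\Phi_i^t(E_i))$ is admissible for small $t>0$.

Otherwise there are $t_n\downarrow0$ and $x_i^n\in E_i$ with $\Phi_1^{t_n}(x_1^n)\cdots\Phi_k^{t_n}(x_k^n)=e$. We may assume that $(x_i^n)$ converges to a point of $Z$, and we normalize this point. By Proposition \ref{prop:sets} the normals there equal one vector $\nu$, so $X=\sum X_i(e)$ satisfies $\langle X,\nu\rangle<0$. Now
\[
y_n:=(x_1^n\cdots x_k^n)^{-1}=\exp\big(t_nX+o(t_n)\big).
\]
As $\partial E_k$ is of class $C^1$ and $X$ points inwards, $x_k^ny_n\in E_k$ for large $n$. Then $x_1^n\cdots x_{k-1}^n(x_k^ny_n)=e$ contradicts admissibility, and the claim is proved.

Put $c_i=1/(|\eta'(r_i)|\vol(E_i))$, and for $\varphi_i\in C(\partial E_i)$ define
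\[
L(\varphi_1,\dots,\varphi_k)=\sum_ic_i\int_{\partial E_i}(h_i-H_i)\varphi_i.
\]
For $\varphi_i=\langle X_i,\nu_i\rangle$ this is the derivative of $\sum\varrho(\Phi^t_i(E_i))$ at $t=0$. Such functions are uniformly dense in $C(\partial E_i)$. By the claim and extremality, $L\leq0$ whenever $\sum\varphi_i(a_i)<0$ on $Z$, and by continuity also whenever $\sum\varphi_i(a_i)\leq0$ on $Z$.

If $Z$ is empty, then $L=0$ and we take $m=0$. Otherwise $L$ defines a positive functional on a subspace of $C(Z)$ containing the constants. By the Hahn--Banach and Riesz theorems, it is given by a non-negative measure $m$.
\end{proof}

\begin{Proposition}\label{prop:extremal}
The sets $E_i$ are balls, and $\sum r_i=\pi$.
\end{Proposition}

\begin{proof}
Put $\theta_i=\pi r_i/S_k\leq r_i$. The marginals of $m$ are absolutely continuous, so at $m$-almost every point of $Z$ all $k$ boundaries are twice differentiable. Integrating \eqref{eq:contact} against $m$ gives
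\[
\sum_ic_i\sin^2\theta_i\int_{\partial E_i}(h_i-H_i)(H_i-2\cot\theta_i)\geq0.
\]
Lemma \ref{lem:measure} shows that $h_i-H_i\geq0$. By Lemma \ref{lem:regular} we may apply Proposition \ref{prop:HK}, and so
\[
\int_{\partial E_i}(h_i-H_i)(H_i-2\cot\theta_i)\leq\int_{\partial E_i}(h_i-H_i)(H_i-2\cot r_i)\leq0.
\]
Both inequalities must be equalities for every $i$. By the second, $E_i$ is a disjoint union of balls of radius $r_i$. In particular $h_i-H_i>0$, and the first gives $\theta_i=r_i$. Thus $\sum r_i=\pi$.

By admissibility, the centers of any choice of balls, one from each $E_i$, have product $-e$. So each $E_i$ consists of a single ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We show by induction that $S_k=\pi$. Suppose that $S_k>\pi$ and take a maximizing sequence of admissible tuples.

In any admissible tuple, each $k-1$ of the radii add up to at most $\pi$. For $k=2$ this is trivial. For $k\geq3$ it follows from the induction hypothesis and cyclic symmetry, since $(E_1,\dots,E_{k-2},E_{k-1}a)$ is admissible for $a\in E_k^{(1)}$.

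Consequently all radii stay away from zero along the sequence, that is, the ratios $P/\vol$ are bounded. So the perimeters are bounded. The volumes are bounded below, because $P\geq c\vol^{2/3}$ for sets of at most half the total volume. By compactness and lower semicontinuity $S_k$ is attained, which contradicts Proposition \ref{prop:extremal}.

If $x\notin A_1\cdots A_k$, then $(A_1,\dots,A_{k-1},A_kx^{-1})$ is admissible, and the inequality follows. In the case of equality this tuple attains $S_k$, and Proposition \ref{prop:extremal} applies to it. The converse is clear.
\end{proof}

\section{The first eigenvalue on $S^3$}

\subsection{The radial model}

Fix $r\in(0,\pi)$ and put $\lambda=\pi^2/r^2-1>0$. In terms of the distance $\rho$ to the center, the first eigenfunction of $B_r$ is $\phi(\rho)=\sin(\pi\rho/r)/\sin\rho$. The function
\[
\ell(\rho)=-\frac{\phi'(\rho)}{\phi(\rho)}=\cot\rho-\frac\pi r\cot\frac{\pi\rho}r
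\]
satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
\ell'=\ell^2+\lambda-2\ell\cot\rho.
\end{equation}
We have $\ell'(0)=\lambda/3$, and $\ell'>0$ on $(0,r)$ because $\sin(\pi\rho/r)<(\pi/r)\sin\rho$ there. So $\ell$ is an odd diffeomorphism $(-r,r)\to\R$.

For $p\geq0$ put $\rho=\ell^{-1}(p)$ and define the following functions of $p$:
\[
s_0=\ell'(\rho),\qquad\tau_0=2p\cot\rho,\qquad F=\frac{s_0\sin^2\rho}{p^2},\qquad b=2\sin^2\rho+\frac2{s_0}.
\]
They extend to smooth even functions on $\R$, hence are smooth functions of $p^2$. A prime on any of them denotes the derivative in $p$.

\begin{Lemma}\label{lem:model}
We have $s_0+\tau_0=p^2+\lambda$ and
\begin{equation}\label{eq:identities}
\begin{aligned}
p\tau_0'&=\tau_0-\frac2F,&\qquad\frac{\tau_0^2}2+2p^2&=\frac{2s_0}F,\\
2F+pF'&=b,&bs_0&=2+2p^2F.
\end{aligned}
\end{equation}
Moreover, there are $c,C>0$ depending only on $r$ such that for all $p\geq0$,
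\begin{equation}\label{eq:bounds}
|\tau_0-2p\cot r|\leq C,\qquad|b-2\sin^2r|\leq\frac C{\sqrt{1+p^2}},\qquad b-\frac F2\geq c.
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating \eqref{eq:riccati} gives
\[
\frac d{d\rho}(\ell'\sin^2\rho)=2\ell(\ell'\sin^2\rho+1).
\]
Since $d\rho/dp=1/s_0$, this says $(p^2F)'=pb$, that is, $2F+pF'=b$. The other identities are immediate from \eqref{eq:riccati} and the definitions.

As $p\to\infty$ we have $r-\rho=O(1/p)$ and $s_0=p^2+O(p)$. This proves the first two bounds and shows that $b-F/2\to\frac32\sin^2r$. At $p=0$ the value of $b-F/2$ is $9/(2\lambda)$. It remains to see that $b-F/2>0$ for $p>0$. With $y=2p/\sin\rho$, this is equivalent to
\begin{equation}\label{eq:positive}
s_0(s_0-4p^2)<y^2.
\end{equation}
Since $(\phi'\sin^2\rho)'=-\lambda\phi\sin^2\rho$ and $\phi$ is decreasing,
\[
p\geq\lambda\,\frac{\rho-\sin\rho\cos\rho}{2\sin^2\rho}\geq\lambda\,\frac{1-\cos\rho}{2\sin\rho}.
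\]
Equivalently, $\lambda\leq2p\cot\rho+y$. By \eqref{eq:riccati} we get $s_0\leq p^2+y$. If $s_0\leq4p^2$, then \eqref{eq:positive} is trivial. Otherwise its left-hand side is at most $(y+p^2)(y-3p^2)<y^2$.
\end{proof}

\subsection{A weighted Reilly inequality}

Let $w\in C^\infty(S^3)$, $u=e^{-w}$ and $p=|\nabla w|$. Write $\nabla w=p\nu$ with a measurable unit vector field $\nu$, which is arbitrary where $p=0$. Put
\[
s=\Hess w(\nu,\nu),\qquad\tau=\Delta w-s,\qquad\delta=\tau-\tau_0(p),\qquad V=p^2+\lambda-\Delta w.
\]
Then $\Delta u+\lambda u=Vu$, and by Lemma \ref{lem:model},
\begin{equation}\label{eq:defects}
s_0-s=\delta+V.
\end{equation}
We also set
\[
Q(u)=\int_{S^3}\big(|\nabla u|^2-\lambda u^2\big)=-\int_{S^3}Vu^2.
\]

\begin{Proposition}\label{prop:reilly}
With $c$ as in \eqref{eq:bounds},
\[
\int_{S^3}\big(c\,\delta^2+b(p)V\delta\big)u^2\leq2Q(u).
\]
\end{Proposition}

\begin{proof}
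Write $\Hess w(\nu)=s\nu+v$ with $v\perp\nu$. Consider the smooth vector field
\[
W=\Hess w(\nabla w)-(\Delta w)\nabla w+\tau_0\nabla w=p(v-\delta\nu).
\]
The Ricci curvature of $S^3$ is $2$, so Bochner's formula gives
\[
\Div W=|\Hess w|^2-(\Delta w)^2+2p^2+\tau_0(s+\tau)+p\tau_0's.
\]
Using $|\Hess w|^2\geq s^2+2|v|^2+\tau^2/2$ and the first line of \eqref{eq:identities}, we obtain
\[
\Div W\geq2|v|^2-\frac{\delta^2}2-2s\delta+\frac2F(s_0-s).
\]
Furthermore,
\[
u^{-2}\langle\nabla(u^2F),W\rangle=pF'\,(|v|^2-s\delta)+2p^2F\delta.
\]
These formulas remain valid where $p=0$. Combining them with the second line of \eqref{eq:identities} and with \eqref{eq:defects} yields
\begin{align*}
u^{-2}\Div(u^2FW)&\geq b|v|^2-\frac F2\delta^2-bs\delta+2(s_0-s)+2p^2F\delta\\
&=b|v|^2+\Big(b-\frac F2\Big)\delta^2+bV\delta+2V.
\end{align*}
Now multiply by $u^2$, integrate, and use $b>0$ and \eqref{eq:bounds}.
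\end{proof}

\subsection{A parabolic flow}

For constants $\sigma,K>0$ consider the equation
\begin{equation}\label{eq:flow}
(1+p^2)\,\partial_tw=\sigma^2p^2\delta-KV.
\end{equation}
Since
\[
p^2\delta=p^2\Delta w-\Hess w(\nabla w,\nabla w)-p^2\tau_0,
\]
this is a quasilinear parabolic equation whose coefficients depend smoothly on $\nabla w$. Where $p$ is large, the level sets of $w$ move approximately with normal velocity $\sigma^2(2\cot r-H)$.

\begin{Proposition}\label{prop:flow}
For smooth initial data, \eqref{eq:flow} has a smooth solution for all $t\geq0$. There is $K_0=K_0(r,\sigma)$ such that if $K\geq K_0$ and $Q(u(0))<0$, then $Q(u(t))\leq Q(u(0))$ for all $t\geq0$.
\end{Proposition}

\begin{proof}
The equation is invariant under isometries and under the addition of constants. Comparing $w(gx,t)$ with $w(x,t)+L\dist(e,g)$, where $L$ is the initial Lipschitz constant, shows that $p\leq L$ for as long as the solution exists. Comparison with spatially constant solutions bounds $w$ on finite time intervals. Thus the equation is uniformly parabolic along the solution. The H\"older estimate for the gradient and Schauder theory \cite{Lie} now give global existence.

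Let $\gamma=\sigma^2/\sin^2r$. We write \eqref{eq:flow} as
\[
2\partial_tw=\gamma b\delta+\beta\delta-\frac{2KV}{1+p^2},\qquad\beta=\frac{2\sigma^2p^2}{1+p^2}-\gamma b.
\]
By \eqref{eq:bounds}, $\beta^2\leq C_1/(1+p^2)$ with $C_1=C_1(r,\sigma)$. Since $\partial_tu=-u\,\partial_tw$, Proposition \ref{prop:reilly} gives
\[
\frac{dQ}{dt}=2\int(\partial_tw)Vu^2\leq2\gamma Q+\int\Big(-\gamma c\,\delta^2+\beta\delta V-\frac{2KV^2}{1+p^2}\Big)u^2.
\]
If $8\gamma cK\geq C_1$, the last integrand is non-positive. Hence $Q(u(t))\leq e^{2\gamma t}Q(u(0))\leq Q(u(0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The statement about balls follows from $\lambda_1(B_r)=\pi^2/r^2-1$. Suppose that the inequality fails and that $x_0\notin A_1\cdots A_k$. Choose $r_i\in(0,\pi)$ such that
\[
\sum r_i>\pi,\qquad\lambda^{(i)}:=\frac{\pi^2}{r_i^2}-1>\lambda_1(A_i).
\]
Objects built from the model of radius $r_i$ will carry the index $i$. Put
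\[
\theta_i=\frac{\pi r_i}{\sum_jr_j}<r_i,\qquad\epsilon=2\sum_i\sin^2\theta_i\,(\cot\theta_i-\cot r_i)>0,\qquad T=\frac\pi\epsilon.
\]
Fix $K\geq\max_iK_0(r_i,\sin\theta_i)$ and non-negative functions $v_i\in C_c^\infty(A_i)$ with $Q_i(v_i)<0$. For small $\zeta>0$, let $w_i$ solve \eqref{eq:flow} with parameters $r_i$, $\sigma=\sin\theta_i$ and $K$, and with initial value $-\log(v_i+\zeta)$. The constants below do not depend on $\zeta$.

For small $\zeta$ we have $Q_i(v_i+\zeta)\leq Q_i(v_i)/2$. By Proposition \ref{prop:flow},
\[
\lambda^{(i)}\int e^{-2w_i(\cdot,T)}\geq-Q_i\big(e^{-w_i(\cdot,T)}\big)\geq-\tfrac12Q_i(v_i)>0.
\]
Hence there are points $y_1,\dots,y_k$ with
\begin{equation}\label{eq:upper}
\sum_iw_i(y_i,T)\leq C_2.
\end{equation}

Let $x:[0,T]\to S^3$ be a geodesic of speed at most $\epsilon$ from $x_0$ to $y_1\cdots y_k$, and define
\[
\omega(t)=\min\Big\{\sum_iw_i(a_i,t)\ \Big|\ a_1\cdots a_k=x(t)\Big\}.
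\]
If $a_1\cdots a_k=x_0$, then some $a_i$ lies outside $A_i$, so $v_i(a_i)=0$. Therefore
\begin{equation}\label{eq:lower}
\omega(0)\geq-\log\zeta-C_3.
\end{equation}

At a minimizing tuple, Proposition \ref{prop:functions} shows that the gradients have a common length $p$. Together with \eqref{eq:bounds} and $N_{S^3}=2$, it gives
\begin{align*}
(1+p^2)\sum_i\partial_tw_i&=p^2\sum_i\sin^2\theta_i\,\big(\tau_i-\tau_{0,i}(p)\big)+K\sum_i\big(\Delta w_i-p^2-\lambda^{(i)}\big)\\
&\geq p^2(\epsilon p-C_4)-K\sum_i\big(p^2+\lambda^{(i)}\big).
\end{align*}
Consequently $\sum\partial_tw_i\geq\epsilon p-C_5$.

Eliminating $a_k=(a_1\cdots a_{k-1})^{-1}x(t)$ exhibits $\omega$ as the minimum of a smooth family of functions on $(S^3)^{k-1}$. Thus $\omega$ is Lipschitz, and for almost every $t$ its derivative equals the partial derivative in $t$ at a minimizer. The motion of $x(t)$ contributes at least $-\epsilon p$ to this derivative. So $\omega'\geq-C_5$ almost everywhere. With \eqref{eq:upper} and \eqref{eq:lower} we arrive at
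\[
C_2\geq\omega(T)\geq-\log\zeta-C_3-C_5T,
\]
which is impossible for small $\zeta$.
\end{proof}

\end{document}
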